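\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fC}{\mathfrak C}
\newcommand{\oo}{\mathbf o}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\Vres}{\V_{\mathrm{res}}}
\newcommand{\Vact}{\V_{\mathrm{act}}}
\newcommand{\Vhid}{\V_{\mathrm{hid}}}
\newcommand{\Rfast}{\R_{\mathrm{fast}}}
\newcommand{\Rmod}{\R_{\mathrm{mod}}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
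\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{$\Gamma$-convergence of the flux rate functional\\ for arbitrary linear reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a finite network of linear reactions whose rates and initial data depend on a parameter $\e$ in an arbitrary way. Along a subsequence, the large-deviation rate functional for concentrations and fluxes is equicoercive and $\Gamma$-converges to an explicit limit, in variables that are read off from the network. For power-law or Arrhenius data no subsequence is needed.

Peletier and Renger treated irreducible networks with two time scales, a stationary initial law and no leak fluxes. We remove all of these hypotheses, and correct one constraint in their limit. The network may be reducible, have any number of time scales, and develop initial layers.

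The result holds at every large-deviation speed. It therefore gives a $\Gamma$-expansion in which every node and every edge appears at some order. The proof rests on a non-asymptotic inequality that controls the density at a node by the rate functional and a bottleneck capacity.
\end{abstract}

\section{Introduction}

This paper determines the fast-reaction limit of the flux rate functional for a general linear network. The setting is as follows.

Let $(\V,\R)$ be a finite directed graph with $N$ nodes. An edge $r$ leads from $r_-$ to $r_+$ and has a rate $\kappa^\e_r>0$, where $\e$ runs through a sequence tending to zero. Given $\mu^\e\in[0,\infty)^\V$, of any total mass, let $\bar\rho^\e$ solve
\begin{equation}\label{eq:ODE}
 \tfrac{d}{dt}\bar\rho^\e=-\Div(\kappa^\e\otimes\bar\rho^\e),\qquad \bar\rho^\e(0)=\mu^\e .
\end{equation}
Here $(\kappa\otimes\rho)_r=\kappa_r\rho_{r_-}$, and $(\Div j)_x$ is the outflow minus the inflow at $x$. We take the support of $\mu^\e$ to be independent of $\e$, and every node to be reachable from it. This can always be arranged by passing to a subsequence and deleting nodes that never receive mass.

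\subsection{The flux large-deviations rate}

Fix $T>0$. A \emph{path} is a non-negative pair $(\rho,j)\in W^{1,1}(0,T;\RR^\V)\times L^1(0,T;\RR^\R)$ with $\dot\rho=-\Div j$. Its \emph{cost} is
\begin{equation}\label{eq:F}
 \F^\e(\rho,j):=\sum_{x\in\V}s\big(\rho_x(0)\mid\mu^\e_x\big)+\sum_{r\in\R}\int_0^T s\big(j_r\mid\kappa^\e_r\rho_{r_-}\big)\,dt ,
\end{equation}
where $s(a\mid b)=a\log(a/b)-a+b$, with $s(0\mid b)=b$ and $s(a\mid0)=\infty$ for $a>0$. This is the rate functional, as $n\to\infty$, of the empirical concentration and flux of independent particles whose initial numbers are Poisson with means $n\mu^\e_x$; see \cite{Ren,PaR}. It vanishes only on the solution of \eqref{eq:ODE} with its flux.

Peletier and Renger \cite[Theorems 1.1 and 1.2]{PR} studied the $\Gamma$-limit of $\F^\e$ without detailed balance, under four hypotheses:
\begin{enumerate}[(a)]
\item the graph is strongly connected and $\mu^\e$ is the stationary distribution $\pi^\e$;
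\item each rate is a constant or a constant times $1/\e$;
\item each $\pi^\e_x$ is of order $1$ or $\e$;
\item there are no leaks, that is, no stationary flux $\kappa^\e_r\pi^\e_{r_-}$ tends to zero.
\end{enumerate}
We use none of these. To state the result we first need a decomposition of the network that refers neither to a stationary distribution nor to prescribed orders of the rates.

\subsection{Network decomposition: nodes}

In place of $\pi^\e$ we use the discounted occupation measure
\[
 m^\e:=\int_0^\infty e^{-t}\bar\rho^\e(t)\,dt>0,\qquad\text{which solves}\qquad m^\e+\Div(\kappa^\e\otimes m^\e)=\mu^\e .
\]
If $\mu^\e$ is stationary then $m^\e=\mu^\e$. We add to the graph an \emph{origin} $\oo$, with an \emph{entry edge} $(\oo,x)$ for each $x$ in the support of $\mu^\e$, and call the result $(\hat\V,\hat\R)$. Its edges carry the weights
\[
 q^\e_r:=\kappa^\e_rm^\e_{r_-}\quad(r\in\R),\qquad q^\e_{(\oo,x)}:=\mu^\e_x .
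\]
For $A\subset\V$, let $\partial^+A$ and $\partial^-A$ be the sets of edges in $\hat\R$ that leave and enter $A$. A set used as a subscript of $m,q,\rho$ or $j$ indicates a sum. The equation for $m^\e$ then becomes
\begin{equation}\label{eq:balance}
 m^\e_A+q^\e_{\partial^+A}=q^\e_{\partial^-A}\qquad\text{for all }A\subset\V .
\end{equation}
After passing to a subsequence,
\begin{equation}\label{eq:A}
 \text{the ratio of any two of the numbers $1$, $m^\e_x$, $q^\e_r$ converges in $[0,\infty]$.}
\end{equation}
\emph{All results are stated along any sequence with this property.} By the Markov chain tree theorem \cite[Lemma 6.3.1]{FW}, $m^\e_x$ is a ratio of polynomials in $\kappa^\e$ and $\mu^\e$ with non-negative coefficients. Hence \eqref{eq:A} is automatic when the data are asymptotic to constant multiples of real powers of $\e$, or of $e^{-1/\e}$.

Write $m_x,q_r\in[0,\infty]$ for the limits. The \emph{capacity} of $x\in\V$ is
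\[
 c^\e_x:=\max_{\gamma:\,\oo\to x}\ \min_{r\in\gamma}q^\e_r ,\qquad c_x:=\lim_{\e\to0}c^\e_x,
\]
where $\gamma$ ranges over the self-avoiding directed routes from $\oo$ to $x$. With $c_\oo:=\infty$, we divide $\hat\V$ into \emph{reservoirs}, \emph{active} nodes and \emph{hidden} nodes:
\[
 \Vres:=\{c_x=\infty\},\qquad \Vact:=\{0<c_x<\infty\},\qquad \Vhid:=\{c_x=0\}.
\]
Reservoirs and active nodes are called \emph{visible}. If the total mass is bounded, the origin is the only reservoir.

\subsection{Network decomposition: fluxes and clusters}

An edge $r\in\hat\R$ with a visible source is \emph{fast} if $q_r=\infty$, \emph{moderate} if $0<q_r<\infty$, and a \emph{leak} if $q_r=0$. The first two classes are denoted by $\Rfast$ and $\Rmod$. The slow and damped fluxes of \cite{PR} are both moderate.

A \emph{cluster} is a connected component of $\Vact$ under the fast edges; it may be a single node. The fast edges within one cluster may be of many different orders. Lemma~\ref{lem:network} shows that $m_\fc<\infty$ for every cluster $\fc$. We split the set $\fC$ of clusters into the \emph{massive} and the \emph{massless} ones,
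\[
 \fC_0:=\{\fc:m_\fc>0\},\qquad \fC_1:=\{\fc:m_\fc=0\}.
\]

\subsection{Rescaled densities and fluxes}

Let $\M$ be the space of finite signed measures on $[0,T]$, with positive cone $\M_+$ and total variation norm $\|\cdot\|$. We give it the narrow topology, defined by testing against $C([0,T])$, and regard integrable functions as measures. For a path $(\rho,j)$ put
\[
 u_x:=\frac{\rho_x}{m^\e_x},\qquad u_\oo:=\delta_0,\qquad j_{(\oo,x)}:=\rho_x(0)\,\delta_0,\qquad
 \tj_r:=\frac{j_r-q^\e_ru_{r_-}}{\sqrt{q^\e_r}} .
\]
Define
\[
 \cS(j\mid b):=\int s\Big(\frac{dj}{db}\Bigm|1\Big)\,db,\qquad \cQ(\tj\mid u):=\frac12\int\Big(\frac{d\tj}{du}\Big)^2du ,
\]
with value $\infty$ if the derivative does not exist. The initial condition is now one more flux: a path of finite cost satisfies
\begin{equation}\label{eq:CE}
 \F^\e(\rho,j)=\sum_{r\in\hat\R}\cS(j_r\mid q^\e_ru_{r_-}),\qquad
 \rho_A(t)=j_{\partial^-A}[0,t]-j_{\partial^+A}[0,t].
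\end{equation}
We take the limit in the variables
\[
 Z^\e(\rho,j):=\big(u_{\Vres\cup\Vact},\,(j_r)_{r\in\Rmod},\,(\tj_r)_{r\in\Rfast}\big)\in\Theta:=\M_+^{\Vres\cup\Vact}\times\M_+^{\Rmod}\times\M^{\Rfast},
\]
where $u_A$ stands for the vector $(u_x)_{x\in A}$. The \emph{components at $x$} of $z=(u,j,\tj)\in\Theta$ are $u_x$ and those $j_r$, $\tj_r$ with $r_-=x$.

A \emph{profile} is a non-zero measure $\alpha\delta_0+g\,dt$, where $\alpha\ge0$, $g$ is the restriction of an entire function, and either $g\equiv0$ or $g>0$ on $(0,T]$.

\begin{proposition}\label{prop:profile}
For each $x\in\V$, the density $\bar u^\e_x:=\bar\rho^\e_x/m^\e_x$ converges narrowly to a profile $\bar u_x=\alpha_x\delta_0+g_x\,dt$.
\end{proposition}

The proof computes the profiles from finitely many linear systems with constant coefficients. We set $\bar u_\oo:=\delta_0$.

A visible node with $g_x\equiv0$ is called \emph{ephemeral}: it is typically occupied only during the initial layer. At such nodes we record time integrals only. Let $P:\Theta\to\Theta$ be the continuous projection that replaces each component $\nu$ at an ephemeral node by $\nu([0,T])\,\delta_0$. If $\mu^\e$ is stationary, then $\bar u_x=dt$ for all $x\in\V$, and $PZ^\e=Z^\e$.

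\subsection{Main results: compactness and $\Gamma$-convergence}

\begin{theorem}[Equicoercivity]\label{th:compact}
Let $(\rho^\e,j^\e)$ be paths with $\sup_\e\F^\e(\rho^\e,j^\e)<\infty$. Then a subsequence of $Z^\e(\rho^\e,j^\e)$ converges in $\Theta$. The mass on $\Vhid$ tends to zero uniformly in time, and $\|j^\e_r\|\to0$ for every leak and every $r\in\partial^+\Vhid$.
\end{theorem}

For $z\in\Theta$ write $(\Div j)_\fc:=j_{\partial^+\fc}-j_{\partial^-\fc}$, where only moderate edges are counted. The \emph{limiting continuity equations} are
\begin{subequations}\label{eq:LCE}
\begin{align}
 &u_x=\bar u_x\ \text{ for }x\in\Vres,\qquad u_x\text{ has a common value }u_\fc &&\text{on each }\fc\in\fC,\label{eq:LCEa}\\
 &m_\fc\,u_\fc(dt)=-(\Div j)_\fc[0,t]\,dt&&\text{for }\fc\in\fC_0,\label{eq:LCEb}\\
 &(\Div j)_\fc=0\ \text{ as a measure on }[0,T]&&\text{for }\fc\in\fC_1.\label{eq:LCEc}
\end{align}
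\end{subequations}
For massive $\fc$, we write $u_\fc(t)$ for the right-continuous density given by \eqref{eq:LCEb}. The limit functional is
\begin{equation}\label{eq:F0}
 \F^0(z):=\sum_{r\in\Rmod}\cS(j_r\mid q_ru_{r_-})+\sum_{r\in\Rfast}\cQ(\tj_r\mid u_{r_-})
\end{equation}
if \eqref{eq:LCE} holds, and $\F^0(z):=\infty$ otherwise. We shall see that its only zero is the point $\bar z$ with $u=\bar u$, $j_r=q_r\bar u_{r_-}$ and $\tj=0$.

\begin{theorem}[$\Gamma$-convergence]\label{th:main}
The functionals
\[
 \tilde\F^\e(z):=\inf\{\F^\e(\rho,j):PZ^\e(\rho,j)=z\}
\]
are equicoercive and sequentially $\Gamma$-converge to $\F^0$ on $P\Theta$. More precisely:
\begin{enumerate}[(i)]
\item If $Z^\e(\rho^\e,j^\e)\to z$, then $\liminf_{\e\to0}\F^\e(\rho^\e,j^\e)\ge\F^0(z)\ge\F^0(Pz)$.
\item If $Pz=z$ and $\F^0(z)<\infty$, there are paths with $Z^\e(\rho^\e,j^\e)\to z$ and $\F^\e(\rho^\e,j^\e)\to\F^0(z)$. If $z$ and $\bar z$ have the same components at $\oo$, one can take $\rho^\e(0)=\mu^\e$.
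\end{enumerate}
\end{theorem}

The last sentence extends the result to deterministic initial data, whether well prepared or not. Part (ii) is false without the condition $Pz=z$; see Example~\ref{ex:layer}.

Under hypotheses (a)--(d), Theorem~\ref{th:main} gives the limit of \cite[Theorem 1.2]{PR}, in the topology used there, with one correction. That statement requires $\tj$ to be divergence free, and Example~\ref{ex:div} shows that this requirement must be dropped.

\subsection{Main result: the expansion at all speeds}

Leaks and hidden nodes do not appear in \eqref{eq:F0}, because their fluctuations cost $o(1)$. They can be seen by magnifying the functional. A \emph{speed} is a sequence $\theta^\e>0$ whose ratios with all $m^\e_x$ and $q^\e_r$ converge in $[0,\infty]$.

\begin{theorem}[$\Gamma$-expansion]\label{th:speeds}
For every speed, Theorems~\ref{th:compact} and~\ref{th:main} hold for $\F^\e/\theta^\e$, with $\rho,j,\mu^\e,m^\e,q^\e$ divided by $\theta^\e$. Each edge $r\in\R$ is moderate or fast at the speed $\min(q^\e_r,c^\e_{r_-})$. Each node $x\in\V$ has the critical speed $c^\e_x$, in the following sense.
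\begin{enumerate}[(i)]
\item If $c^\e_x/\theta^\e\to\infty$, then $\|u^\e_x-\bar u^\e_x\|\to0$ along all paths of cost $O(\theta^\e)$.
\item If $c^\e_x/\theta^\e$ has a finite positive limit, then $\|u^\e_x\|$ is bounded along such paths, and every positive multiple of $\bar u_x$ occurs as a limit.
\item If $c^\e_x/\theta^\e\to0$, there are paths of cost $o(\theta^\e)$ with $\|u^\e_x\|\to\infty$.
\end{enumerate}
\end{theorem}

Thus the visible nodes are exactly those whose densities the functional controls.

\subsection{Related literature}

The closest work is \cite{PR}. From it we take the concentration--flux formulation, the square-root scaling of fast fluxes, the use of measures in time, and the proof of the lower bound by duality; for the quadratic limit see also \cite{BP}. Compactness in \cite{PR} comes from an inequality between entropy and Fisher information relative to $\pi^\e$. Our capacity inequality, Lemma~\ref{lem:capacity}, needs no stationary measure.

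Under detailed balance, two-scale limits of gradient structures are known for linear networks \cite{MS}, for two-terminal fast subnetworks \cite{PS}, and for mass-action systems \cite{DLZ,MPS}. Gao and Stephan \cite{GS} allow irreversible reactions in two-scale mass-action systems, under structural conditions on the fast reactions. Nonlinear reactions are outside the scope of the present paper.

For arbitrarily many scales, the reduction of the Markov chain itself is well understood \cite{LX}, and resolvent equations are an established tool for it \cite{LMS}. The rate functionals for \emph{long-time averages} of one irreducible chain have $\Gamma$-expansions \cite{BGL,Lan}, including the measure--current functional \cite{KL}; see \cite{LM,KS} for diffusions. These are functionals of time-independent measures and flows. Theorem~\ref{th:speeds} is a counterpart for trajectories, and \eqref{eq:A} plays the part of the comparability condition in \cite{LX,KL}.

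We also use two standard devices of large-deviation theory: logarithmic test functions \cite{DV}, and the approximation of arbitrary paths by solutions of tilted dynamics \cite[Chapter 10]{KiL}.

\subsection{Overview}

Section~\ref{sec:prelim} proves two estimates at fixed $\e$. Section~\ref{sec:compact} derives compactness, the limiting continuity equations and the profiles. Theorems~\ref{th:main} and~\ref{th:speeds} are proved in Sections~\ref{sec:gamma} and~\ref{sec:speeds}. Section~\ref{sec:implications} returns to the two-scale case, and identifies the limit for concentrations alone as the rate functional of an effective network.

\section{Preliminaries}\label{sec:prelim}

We recall the dual forms of the functionals, and then bound the densities in two ways: by the cost, and by the size of a tilt.

\subsection{Dual formulations}

For $a,b\ge0$,
\begin{equation}\label{eq:young}
 s(a\mid b)=\sup_{\zeta\in\RR}\big[a\zeta-b(e^\zeta-1)\big].
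\end{equation}
For measures, with suprema over $C([0,T])$,
\begin{equation}\label{eq:dual}
 \cS(j\mid b)=\sup_\zeta\Big[\int\zeta\,dj-\int(e^\zeta-1)\,db\Big],\qquad
 \cQ(\tj\mid u)=\sup_\xi\Big[\int\xi\,d\tj-\frac12\int\xi^2du\Big].
\end{equation}
The first formula is the usual entropy duality \cite[Section 2.4]{PR}, and the second follows from the Riesz theorem in $L^2(u)$. Both functionals are therefore jointly convex, subadditive and narrowly lower semicontinuous. The choice $\zeta=\xi/\sqrt q$, with $q=q^\e_r$, gives
\begin{equation}\label{eq:fastdual}
 \cS(j_r\mid qu_{r_-})\ge\int\xi\,d\tj_r-\int q\big(e^{\xi/\sqrt q}-1-\xi/\sqrt q\big)\,du_{r_-}.
\end{equation}

\subsection{A capacity inequality}

\begin{lemma}\label{lem:capacity}
For every $\e$, every path, every $x\in\V$ and every $0<\eta\le\frac12$,
\[
 \|u_x-\bar u^\e_x\|\le3e^T\Big(\eta+\frac{N\,\F^\e(\rho,j)}{\eta\,c^\e_x}\Big),\qquad\text{and}\qquad\|\bar u^\e_x\|\le e^T .
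\]
\end{lemma}

\begin{proof}
We omit the superscript $\e$ throughout this proof and assume that the cost is finite. The second bound holds because $\int_0^\infty e^{-t}\bar u_x\,dt=1$. Let $(Lf)_y=\sum_{r_-=y}\kappa_r(f_{r_+}-f_y)$ be the generator on $\V$, and let $p_t=e^{tL}$.

\emph{Step 1: a bound on the Green function.} Put $G_y:=m_x^{-1}\int_0^\infty e^{-t}p_t(y,x)\,dt$ and $G_\oo:=0$. Then $G-LG=\mathbf 1_x/m_x$ on $\V$, so $G$ is maximal at $x$. Multiply this equation by $m_yG_y$ and sum over $y$:
\[
 G_x=\sum_ym_yG_y^2+\sum_{r\in\hat\R}q_rG_{r_-}(G_{r_-}-G_{r_+})
 =\frac12\sum_ym_yG_y^2+\frac12\sum_{r\in\hat\R}q_r(G_{r_+}-G_{r_-})^2 .
\]
The second equality uses $\sum_rq_r(G_{r_-}^2-G_{r_+}^2)=-\sum_ym_yG_y^2$, which follows from \eqref{eq:balance}. Keep only the edges of a route that attains $c_x$. There are at most $N$ of them, so Cauchy--Schwarz gives $G_x\ge c_xG_x^2/(2N)$. Hence $G\le2N/c_x$.

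\emph{Step 2: a test function.} Let $\varphi:=\operatorname{sign}(u_x-\bar u_x)$ and
\[
 \phi_y(t):=\frac1{m_x}\int_t^T\varphi(\tau)\,p_{\tau-t}(y,x)\,d\tau .
\]
Then $\dot\phi+L\phi=-\varphi\mathbf 1_x/m_x$, $\phi(T)=0$, and $\mu\cdot\phi(0)=\int\varphi\bar u_x\,dt$. By Step 1, $|\phi|\le\beta:=2Ne^T/c_x$. Set $\lambda:=\eta/\beta$ and $\psi:=1+\lambda\phi$, so that $|\psi-1|\le\eta$.

Apply \eqref{eq:young} in \eqref{eq:F}, with $\zeta=\log\psi_y(0)$ in the initial terms and $\zeta=\log(\psi_{r_+}/\psi_{r_-})$ on the edges. Using $\dot\rho=-\Div j$ and integrating by parts,
\begin{align*}
 \F(\rho,j)&\ge\rho(0)\cdot\log\psi(0)-\lambda\mu\cdot\phi(0)+\int_0^T\Big(\dot\rho\cdot\log\psi-\rho\cdot\frac{L\psi}{\psi}\Big)dt\\
 &=-\lambda\mu\cdot\phi(0)-\int_0^T\rho\cdot\frac{\dot\psi+L\psi}{\psi}\,dt
 =\lambda\int_0^T\varphi\Big(\frac{u_x}{\psi_x}-\bar u_x\Big)dt .
\end{align*}
The last integrand equals $|u_x-\bar u_x|/\psi_x+\varphi\bar u_x(1/\psi_x-1)$, which is at least $\frac23|u_x-\bar u_x|-2\eta\bar u_x$. Therefore $\frac23\|u_x-\bar u_x\|\le2\eta e^T+\beta\F/\eta$.
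\end{proof}

\subsection{A bound for tilted dynamics}

\begin{lemma}\label{lem:tiltbound}
Suppose that a path of finite cost satisfies $j_r=a_rq^\e_ru_{r_-}$ with $K^{-1}\le a_r(t)\le K$ for all $r\in\hat\R$. Then $\|u_x\|\le e^TK^{2N}$ for all $x\in\V$.
\end{lemma}

\begin{proof}
Let $U_x:=\int e^{-t}du_x$, so that $U_\oo=1$. For non-empty $A\subset\V$, equation \eqref{eq:CE} gives
\[
 \int e^{-t}dj_{\partial^-A}=\int e^{-t}dj_{\partial^+A}+\sum_{x\in A}m^\e_xU_x+e^{-T}\rho_A(T).
\]
Hence $Kq^\e_{\partial^-A}\max_{\hat\V\setminus A}U\ge K^{-1}(q^\e_{\partial^+A}+m^\e_A)\min_AU$. By \eqref{eq:balance}, $\min_AU\le K^2\max_{\hat\V\setminus A}U$. Start with $A=\V$ and remove a minimising node at each step. This gives $U_x\le K^{2N}$ for all $x$.
\end{proof}

\section{Network properties and compactness}\label{sec:compact}

In this section we prove Theorem~\ref{th:compact}, identify the equations satisfied by limit points, and use these to construct the profiles.

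\subsection{Network properties}

\begin{lemma}\label{lem:network}
\begin{enumerate}[(i)]
\item We have $m_{\Vhid}=0$, and $q_r=0$ for every edge that enters or leaves $\Vhid$.
\item Every cluster $\fc$ has $m_\fc<\infty$ and is strongly connected by fast edges. No fast edge enters or leaves it.
\item Every non-empty union of massless clusters is left by a moderate edge.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $c_{r_+}\ge\min(c_{r_-},q_r)$. Hence $q_{\partial^-\Vhid}=0$, and (i) follows from \eqref{eq:balance}.

For $W:=\V\setminus\Vres$ the same inequality gives $q_{\partial^-W}<\infty$, so $m_W$ and $q_{\partial^+W}$ are finite. Together with (i), this shows that a fast edge with one active endpoint has two. Let $r$ be such an edge, and let $A\subset\Vact$ consist of $r_-$ and the nodes from which it can be reached by fast edges. Then $q_{\partial^-A}<\infty$, so $q_{\partial^+A}<\infty$, and therefore $r_+\in A$. Thus $r$ lies on a fast cycle, which proves (ii).

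For a union $D$ as in (iii), we have $m_D=0$ and, since its nodes are visible, $q_{\partial^-D}>0$. Hence $q_{\partial^+D}>0$, and by (ii) no edge of $\partial^+D$ is fast.
\end{proof}

\subsection{Boundedness of densities and fluxes}

\begin{lemma}\label{lem:bounds}
There is a constant $C$ such that, for all small $\e$ and all paths,
\[
 \|Z^\e(\rho,j)\|+\sup_t\rho_{\Vact}(t)\le C\big(1+\F^\e(\rho,j)\big).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:capacity} with $\eta=\frac12$ bounds the visible densities. A constant test function $\lambda>0$ in \eqref{eq:dual} gives
\begin{equation}\label{eq:fluxbound}
 \lambda\|j_r\|\le\F^\e(\rho,j)+(e^\lambda-1)\,q^\e_r\|u_{r_-}\| ,
\end{equation}
which bounds the moderate and leak fluxes. For a fast edge with $q^\e_r\ge1$, take the supremum over $|\xi|\le1$ in \eqref{eq:fastdual}. Since $e^y-1-y\le y^2$ for $|y|\le1$, we get $\|\tj_r\|\le\F^\e(\rho,j)+\|u_{r_-}\|$. Finally, every edge entering $\V\setminus\Vres$ is moderate or a leak, so \eqref{eq:CE} bounds the mass on this set.
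\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
Compactness follows from Lemma~\ref{lem:bounds}. For a leak, let $\e\to0$ and then $\lambda\to\infty$ in \eqref{eq:fluxbound} to obtain $\|j^\e_r\|\to0$. All edges entering $\Vhid$ are leaks, so \eqref{eq:CE} with $A=\Vhid$ gives the remaining claims.
\end{proof}

\subsection{The limiting continuity equations}

Proposition~\ref{prop:profile} will be proved by induction. For this reason the next two lemmas assume only that
\begin{equation}\label{eq:R}
 \bar u^\e_x\text{ converges narrowly to a profile }\bar u_x\text{ for every }x\in\Vres\setminus\{\oo\}.
\end{equation}

\begin{lemma}\label{lem:LCE}
Assume \eqref{eq:R}. Let the paths $(\rho^\e,j^\e)$ have bounded cost, and let $Z^\e(\rho^\e,j^\e)\to z$. Then $z$ satisfies \eqref{eq:LCE}, and $\rho^\e_\fc\to m_\fc u_\fc$ in $L^1(0,T)$ for each cluster $\fc$.
\end{lemma}

\begin{proof}
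For a reservoir, let $\e\to0$ and then $\eta\to0$ in Lemma~\ref{lem:capacity} to find $u_x=\bar u_x$.

Fix a cluster $\fc$ and $\varphi\in C^1([0,T])$, and put $U_x:=\int\varphi\,du_x$. Suppose that the set $A$ of maximisers of $U$ in $\fc$ is a proper subset. The total weight $Q^\e$ of the fast edges leaving $A$ tends to infinity, by Lemma~\ref{lem:network}(ii). The fast edges entering $A$ start in $\fc\setminus A$, and by \eqref{eq:balance} their total weight is $Q^\e+O(1)$. On a fast edge, $\int\varphi\,dj^\e_r=q^\e_r(U_{r_-}+o(1))$ because $\tj^\e_r$ is bounded. All other edges in $\partial^\pm A$ carry bounded fluxes. Hence
\[
 \int\varphi\,d\big(j^\e_{\partial^+A}-j^\e_{\partial^-A}\big)\ge Q^\e\Big(\max_AU-\max_{\fc\setminus A}U+o(1)\Big)\longrightarrow\infty .
\]
By \eqref{eq:CE} the left-hand side equals $\int\dot\varphi\rho^\e_A\,dt-\varphi(T)\rho^\e_A(T)$, which is bounded by Lemma~\ref{lem:bounds}. This contradiction proves \eqref{eq:LCEa}.

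By Theorem~\ref{th:compact}, the non-moderate fluxes across the boundary of $\fc$ vanish. Thus \eqref{eq:CE} and narrow convergence give
\[
 \rho^\e_\fc(t)\to R_\fc(t):=-(\Div j)_\fc[0,t]\qquad\text{for almost all $t$, and for $t=T$}.
\]
The convergence is bounded, so it holds in $L^1$. Since $\rho^\e_\fc=\sum_{x\in\fc}m^\e_xu^\e_x$, we obtain $m_\fc u_\fc=R_\fc\,dt$. This is \eqref{eq:LCEb}.

For massless $\fc$, right-continuity gives $R_\fc=0$ on $[0,T)$, and also $R_\fc(T)\ge0$. If $D$ is the union of all massless clusters, then $\sum_{\fc\in\fC_1}R_\fc(T)\le j_{\partial^-D}(\{T\})$. Lower semicontinuity of $\cS$ gives $j_r\ll u_{r_-}$ on moderate edges. A moderate edge entering $D$ starts at a reservoir or in a massive cluster, where $u$ has no atom at $T$. Hence $R_\fc(T)=0$, which proves \eqref{eq:LCEc}.
\end{proof}

\subsection{The tilted limit system and the profiles}

\begin{lemma}\label{lem:linear}
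Assume \eqref{eq:R}, and let $a:[0,T]\to[K^{-1},K]^{\Rmod}$ be Borel.
\begin{enumerate}[(i)]
\item The equations \eqref{eq:LCE} with $j_r=a_rq_ru_{r_-}$ have exactly one solution $u$. It is non-negative and absolutely continuous with respect to $\delta_0+dt$.
\item If $a^n$ obey the same bounds and converge to $a$ almost everywhere and at $t=0$, then the solutions converge in total variation.
\item If $a\equiv1$, then every $u_\fc$ is a profile.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:LCEc} has the form
\[
 B(a)\,u_{\fC_1}=B_0(a)\,u_{\fC_0}+B_\infty(a)\,\bar u_{\Vres},
\]
where $B_0$ and $B_\infty$ have non-negative entries. The matrix $-B(a)^{\mathsf T}$ generates the chain on $\fC_1$ with rates $a_rq_r$, killed on leaving $\fC_1$. Killing is certain by Lemma~\ref{lem:network}(iii). So $B(a)^{-1}=\int_0^\infty e^{-\tau B(a)}d\tau$ exists, has non-negative entries, and is continuous in $a$. Eliminating $u_{\fC_1}$ from \eqref{eq:LCEb} leaves
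\[
 u_{\fC_0}(t)=\int_0^tM(a)\,u_{\fC_0}\,d\tau+\int_{[0,t]}M_\infty(a)\,d\bar u_{\Vres}.
\]
The matrices $M$ and $M_\infty$ are continuous in $a$. All entries of $M_\infty$, and the off-diagonal entries of $M$, are non-negative. This linear equation has a unique solution, which is bounded and non-negative, and (i) follows. Gronwall's inequality and dominated convergence give (ii).

For $a\equiv1$, write $\bar u_{\Vres}=\alpha\delta_0+g\,dt$. Then
\[
 u_{\fC_0}(t)=e^{tM}M_\infty\alpha+\int_0^te^{(t-\tau)M}M_\infty g(\tau)\,d\tau .
\]
Each entry of $e^{tM}$ is either identically zero or positive for all $t>0$. So each massive density is zero or a profile. The massless densities are non-negative combinations of these and of $\bar u_{\Vres}$, so the same holds for them. If a moderate edge $r$ enters $\fc$ and $u_{r_-}\neq0$, then $u_\fc=0$ would contradict \eqref{eq:LCEb} or \eqref{eq:LCEc}. Every cluster is reached from a reservoir along moderate and fast edges, so no $u_\fc$ is zero.
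\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
By \eqref{eq:A}, each ratio $c^\e_x/q^\e_r$ converges. For some $r$ it equals $1$ infinitely often, and then its limit is $1$. So $c^\e_x$ is a speed, and all ratios $c^\e_y/c^\e_x$ converge.

We use induction on the number of nodes $y\in\V$ with $c^\e_y/c^\e_x\to\infty$. For each such $y$ the corresponding number is smaller, so $\bar u^\e_y$ converges to a profile. Replace $\mu^\e$ by $\mu^\e/c^\e_x$. This preserves \eqref{eq:A} and leaves $\bar u^\e$ unchanged. Now $x$ is active, and the reservoirs in $\V$ are exactly these nodes $y$, so \eqref{eq:R} holds.

The solutions of \eqref{eq:ODE} have zero cost. By Theorem~\ref{th:compact} and Lemma~\ref{lem:LCE}, they are relatively compact and every limit point solves the system of Lemma~\ref{lem:linear} with $a\equiv1$. Parts (i) and (iii) of that lemma show that $\bar u^\e_x$ converges to a profile.
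\end{proof}

Consequently \eqref{eq:R} always holds. The same argument shows that $\bar z$ satisfies \eqref{eq:LCE} and is the only zero of $\F^0$.

\section{$\Gamma$-convergence}\label{sec:gamma}

We now prove Theorem~\ref{th:main}. Its first assertion follows from (i), (ii), Theorem~\ref{th:compact} and the continuity of $P$, so it suffices to prove (i) and (ii).

\subsection{$\Gamma$-lower bound}

A finite-cost limit may contain flux that circulates among massless clusters, like the spikes of \cite[Theorem 1.3]{PR}. Such a circulation can be moved in time.

\begin{lemma}\label{lem:move}
Let $\F^0(z)<\infty$, let $D$ be a union of massless clusters, and let $I\subset[0,T]$ be a Borel set with $j_{\partial^-D}(I)=0$. Given $t_*\in[0,T]$, define $z'$ by replacing each component $\nu$ at a node of $D$ with $\nu|_{I^c}+\nu(I)\delta_{t_*}$. Then $\F^0(z')\le\F^0(z)$.
\end{lemma}

\begin{proof}
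Summing \eqref{eq:LCEc} over $D$ gives $j_{\partial^+D}(I)=0$. The fluxes across the boundary of $D$ are therefore fixed by the linear map $\nu\mapsto\nu|_{I^c}+\nu(I)\delta_{t_*}$. Hence the equations \eqref{eq:LCE} are preserved both inside and outside $D$. By Jensen's inequality, collapsing $I$ to a point does not increase its contribution to $\cS$ or $\cQ$. Subadditivity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
For the first inequality we may assume that the costs are bounded, so that \eqref{eq:LCE} holds by Lemma~\ref{lem:LCE}. In \eqref{eq:CE}, discard all edges that are neither moderate nor fast. On moderate edges use the lower semicontinuity of $\cS$. On fast edges pass to the limit in \eqref{eq:fastdual}, where the last integrand tends uniformly to $\xi^2/2$, and take the supremum over $\xi$.

For the second inequality let $\F^0(z)<\infty$. The components at an ephemeral reservoir are absolutely continuous with respect to $\delta_0$, so $P$ fixes them. Let $D$ be the set of ephemeral active nodes. It is a union of massless clusters, since massive densities have no atoms. Equation \eqref{eq:LCEc} for $\bar z$ on $(0,T]$ shows that a moderate edge entering $D$ has an ephemeral source, which must then be a reservoir. Thus $j_{\partial^-D}((0,T])=0$, and Lemma~\ref{lem:move} applies with $I=(0,T]$ and $t_*=0$.
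\end{proof}

\subsection{$\Gamma$-recovery sequence}

Call $z\in\Theta$ \emph{regular} if it satisfies \eqref{eq:LCE} and
\begin{equation}\label{eq:tilt}
 j_r=a_rq_ru_{r_-}\quad(r\in\Rmod),\qquad \tj_r=\xi_ru_{r_-}\quad(r\in\Rfast)
\end{equation}
for continuous functions $a_r>0$ and $\xi_r$ on $[0,T]$. We first recover regular points, and then show that they approximate all others.

\begin{lemma}[Recovery of regular points]\label{lem:regular}
If $z$ is regular, there are paths with $Z^\e(\rho^\e,j^\e)\to z$ and $\F^\e(\rho^\e,j^\e)\to\F^0(z)$.
\end{lemma}

\begin{proof}
Put $a^\e_r:=a_r$ on moderate edges, $a^\e_r:=1+\xi_r/\sqrt{q^\e_r}$ on fast edges, and $a^\e_r:=1$ on the rest of $\hat\R$. For small $\e$ these functions take values in a fixed interval $[K^{-1},K]$. Define a path by
\[
 j^\e_r=a^\e_r\kappa^\e_r\rho^\e_{r_-},\qquad\dot\rho^\e=-\Div j^\e,\qquad\rho^\e_x(0)=a^\e_{(\oo,x)}(0)\,\mu^\e_x ,
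\]
with $\rho^\e(0)=0$ outside the support of $\mu^\e$. Its cost is
\begin{equation}\label{eq:tiltcost}
 \sum_{r\in\Rmod\cup\Rfast}\int q^\e_r\,s(a^\e_r\mid1)\,du^\e_{r_-}.
\end{equation}
The integrands converge uniformly, to $q_rs(a_r\mid1)$ on moderate edges and to $\xi_r^2/2$ on fast ones. By Lemma~\ref{lem:tiltbound} the cost is bounded.

The sequence $Z^\e(\rho^\e,j^\e)$ is therefore relatively compact, and its limit points satisfy \eqref{eq:LCE}. They also satisfy \eqref{eq:tilt}, since $a$ and $\xi$ are continuous. By Lemma~\ref{lem:linear}(i) the only limit point is $z$. Hence \eqref{eq:tiltcost} converges to $\F^0(z)$.
\end{proof}

\begin{lemma}[Approximation by regular points]\label{lem:density}
Let $Pz=z$ and $\F^0(z)<\infty$. There are regular $z^n\to z$, with the same components at $\oo$ as $z$, such that $\limsup_n\F^0(z^n)\le\F^0(z)$.
\end{lemma}

\begin{proof}
We make four successive approximations, calling the result $z$ again after each. None changes the components at $\oo$. They can be taken within a bounded subset of $\Theta$, on which the topology is metrisable, so they can be combined by a diagonal argument.

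\emph{Step 1: move atoms away from the endpoints.} Apply Lemma~\ref{lem:move} to the union of all massless clusters, with $I=\{T\}$ and $t_*=T-\delta$. This is allowed because reservoirs and massive clusters have no atoms at $T$.

Next let $D$ be the union of the massless clusters on which $\alpha_x=0$. Equation \eqref{eq:LCEc} for $\bar z$ at $\{0\}$ shows that $\alpha_{r_-}=0$ for every moderate $r\in\partial^-D$. The source of such an edge lies in a massive cluster or is a reservoir without an atom, so $j_r(\{0\})=0$. Apply Lemma~\ref{lem:move} with $I=\{0\}$ and $t_*=\delta$.

The modified points tend to $z$ as $\delta\to0$ and are fixed by $P$. We may thus assume that no component has an atom at $T$, and that components at $x$ have an atom at $0$ only if $\alpha_x>0$.

\emph{Step 2: delay and average.} For small $\tau>0$ and $\nu\in\M$, define $\nu^\tau$ by $\nu^\tau[0,t]:=\nu[0,(t-\tau)^+]$. This keeps the atom at $0$ and delays the rest. Define $z^\tau$ by applying this map to all $j_r$, all $\tj_r$ and the massless densities. Give each massive cluster the density $u_\fc((t-\tau)^+)$, and leave the reservoir densities equal to $\bar u_x$. Then $z^\tau$ satisfies \eqref{eq:LCE}. Since there are no atoms at $T$, we have $z^\tau\to z$ as $\tau\to0$.

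We claim that $\F^0(z^\tau)\le\F^0(z)+O(\tau)$. Delaying both arguments of $\cS$ or $\cQ$ does not increase it, which settles the edges with a massless source. On an edge with a massive source, the additional density on $[0,\tau]$ costs $q_ru_\fc(0)\tau$ if the edge is moderate, and nothing if it is fast. At an ephemeral reservoir nothing changes.

At any other reservoir, $g_x(t)=t^k\tilde g(t)$ with $k\ge0$ and $\tilde g$ smooth and positive on $[0,T]$. Hence $g_x'/g_x\ge-C$, and so $\bar u_x^\tau\le e^{C\tau}\bar u_x$. For edges with source $x$, the definitions of $\cS$ and $\cQ$ now give
\begin{align*}
 \cS(j^\tau_r\mid q_r\bar u_x)&\le\cS(j^\tau_r\mid q_r\bar u^\tau_x)+C\tau\|j_r\|+q_r\int_{T-\tau}^Tg_x\,dt,\\
 \cQ(\tj^\tau_r\mid\bar u_x)&\le e^{C\tau}\cQ(\tj^\tau_r\mid\bar u^\tau_x).
\end{align*}
This proves the claim.

Replace $z$ by $\delta^{-1}\int_\delta^{2\delta}z^\tau d\tau$. The affine equations \eqref{eq:LCE} still hold, and by \eqref{eq:dual} the cost has increased by at most $O(\delta)$. We show that now, for some $K$,
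\begin{equation}\label{eq:dominated}
 |\nu|\le K\bar u_x\qquad\text{for every visible $x$ and every component $\nu$ at $x$.}
\end{equation}
For the atoms at $0$ this follows from Step 1. On $(0,T]$ the components at ephemeral nodes vanish. At the other nodes they have bounded densities, and $g_x$ is bounded away from zero on $[\delta,T]$.

On $(0,\delta)$ all components vanish, except for the reservoir densities $\bar u_x$ and the massive densities, which equal $u_\fc(0)$. If $u_\fc(0)>0$, then some moderate $r\in\partial^-\fc$ has $j_r(\{0\})>0$, and hence $\alpha_{r_-}>0$. Equation \eqref{eq:LCEb} for $\bar z$ then gives $g_x(0)>0$ for $x\in\fc$. So $g_x$ is bounded away from zero on all of $[0,T]$, and \eqref{eq:dominated} follows.

\emph{Step 3: mix with the typical path.} Replace $z$ by $(1-\eta)z+\eta\bar z$, with $\eta>0$ small. By convexity the cost does not increase. Now $u_x\ge\eta\bar u_x$ and $j_r\ge\eta q_r\bar u_{r_-}$. Together with \eqref{eq:dominated}, this shows that \eqref{eq:tilt} holds with Borel functions such that $a_r$, $1/a_r$ and $\xi_r$ are bounded.

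\emph{Step 4: make the tilts continuous.} Choose continuous $a^n,\xi^n$ that obey the same bounds, agree with $a,\xi$ at $t=0$, and converge to them almost everywhere. Lemma~\ref{lem:linear} provides regular points $z^n$ with these tilts, and shows that $z^n\to z$ in total variation. Their costs are
\[
 \sum_{r\in\Rmod}\int q_r\,s(a^n_r\mid1)\,du^n_{r_-}+\frac12\sum_{r\in\Rfast}\int(\xi^n_r)^2du^n_{r_-},
\]
and these converge to $\F^0(z)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Apply Lemma~\ref{lem:regular} to each $z^n$ from Lemma~\ref{lem:density}. By Lemma~\ref{lem:bounds}, all these recovery sequences eventually lie in one bounded, hence metrisable, subset of $\Theta$. A diagonal sequence converges to $z$ and has $\limsup\F^\e\le\F^0(z)$. Part (i) gives the opposite bound.

If $z$ and $\bar z$ agree at $\oo$, then so do $z^n$ and $\bar z$. In that case $a^\e_r(0)=1$ on all entry edges, and $\rho^\e(0)=\mu^\e$.
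\end{proof}

\section{Speeds, leaks and initial layers}\label{sec:speeds}

We prove Theorem~\ref{th:speeds}, and then illustrate the results on two networks that violate (a)--(d).

\subsection{The critical speed of a node}

\begin{proof}[Proof of Theorem~\ref{th:speeds}]
The function $s$ is homogeneous of degree one. Hence $\F^\e(\rho,j)/\theta^\e$ is the cost of $(\rho,j)/\theta^\e$ for the initial datum $\mu^\e/\theta^\e$. This substitution divides $m^\e$, $q^\e$ and $c^\e$ by $\theta^\e$, preserves \eqref{eq:A}, and leaves the densities unchanged. Since we made no assumption on the total mass, both theorems apply. At the speed $\min(q^\e_r,c^\e_{r_-})$, the rescaled weight of $r$ and the rescaled capacity of $r_-$ are at least $1$, so $r$ is moderate or fast.

Lemma~\ref{lem:capacity} gives (i) and the bound in (ii). For the rest of (ii), multiply all active densities and all moderate fluxes of $\bar z$ by $M>0$. The result satisfies \eqref{eq:LCE}, has finite cost and is fixed by $P$. Along its recovery sequence, $u^\e_x\to M\bar u_x$.

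For (iii), apply (ii) at the speed $c^\e_x$. For each $M$ this gives paths of cost $O(c^\e_x)=o(\theta^\e)$ with $\|u^\e_x\|\to M\|\bar u_x\|$. Since $\bar u_x\ne0$, it remains to let $M$ grow sufficiently slowly.
\end{proof}

\subsection{Two examples}

\begin{example}[A leak]
Take three nodes with $\kappa^\e_{12}=\kappa^\e_{23}=1$ and $\kappa^\e_{21}=\kappa^\e_{31}=1/\e$, started from $\pi^\e\sim(1,\e,\e^2)$. The capacities are of orders $1,1,\e$. At speed $1$, node $3$ is hidden and $2\to3$ is a leak. At speed $\e$, nodes $1$ and $2$ are reservoirs and $\{3\}$ is a massless cluster. The terms of the limit that involve node $3$ are
\[
 \cS(j_{23}\mid dt)+\cS(j_{31}\mid u_3),\qquad\text{subject to }j_{23}=j_{31},
\]
where $j_r$ is the limit of $j^\e_r/\e$. At this order the leak acts as a Poisson source.
\end{example}

\begin{example}[An initial layer]\label{ex:layer}
Take the chain $1\to2\to3$ with rates $1/\e$ and $1$, and $\mu^\e=(1,0,0)$. Then $m=(0,\frac12,\frac12)$, all edges are moderate, and $\bar u_1=\delta_0$. Let $z$ agree with $\bar z$, except that $u_1=\delta_0+\delta_{T/2}$. Then $\F^0(z)=1$. But $u^\e_1$ is non-increasing along every path, so no sequence converges to $z$. Hence the condition $Pz=z$ cannot be omitted from Theorem~\ref{th:main}(ii).
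\end{example}

\section{Implications for two-scale networks and effective dynamics}\label{sec:implications}

We draw two consequences of Theorem~\ref{th:main}.

\subsection{The two-scale case}

Assume (a)--(d). Then $m^\e=\pi^\e$ and all nodes of $\V$ are active. The fast edges are the fast-cycle edges of \cite{PR}, with rates $\kappa_r/\e$. The massless clusters are the single nodes with $\pi^\e_x$ of order $\e$, and their entry edges are leaks.

In a finite-cost limit, no flux into the set of massless nodes has an atom, and so no flux out of it does. Thus $\pi_\fc u_\fc(0)$ is the total entry flux of $\fc\in\fC_0$. By Jensen's inequality, minimising $\F^0$ over the entry fluxes gives
\[
 \sum_{\fc\in\fC_0}s\big(\pi_\fc u_\fc(0)\mid\pi_\fc\big)+\sum_{r\in\Rmod\cap\R}\cS(j_r\mid q_ru_{r_-})+\frac12\sum_{r\in\Rfast}\int_0^T\frac{\tj_r^{\,2}}{u_{r_-}}\,dt .
\]
This is the formula of \cite[Theorem 1.2]{PR}, whose fast variable is $\sqrt{\kappa_r\pi_{r_-}}\,\tj_r$. The topology used there is finer than ours: it is uniform for the masses of massive clusters, and weak-$*$ in $L^\infty$ or an Orlicz space for the components at their nodes. By \cite[Theorem 1.1]{PR}, sequences of bounded cost are relatively compact in that topology, so the $\Gamma$-convergence holds in it as well.

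The limit equations of \cite[Lemmas 3.10 and 3.12]{PR}, in the arXiv version, also contain the constraint $\Div\tj=0$. The following example shows that it does not hold.

\begin{example}\label{ex:div}
Take two nodes with $\kappa^\e_{12}=\kappa^\e_{21}=1/\e$ and $\mu^\e=(\frac12,\frac12)$. Consider the constant path
\[
 \rho^\e=\tfrac12\big(1-\sqrt\e,\,1+\sqrt\e\big),\qquad j^\e_{12}=j^\e_{21}=\tfrac1{2\e}.
\]
Its initial cost tends to zero, and its dynamic cost is $-\frac T{2\e}\log(1-\e)\to T/2$. For every $\e$ we have $\tj_{12}=-\tj_{21}=1/\sqrt2$, so $\Div\tj\neq0$. The value $T/2$ agrees with \eqref{eq:F0}. The divergence of $\tj$ is balanced by a deviation of order $\sqrt\e$ in the densities, which disappears in the limit.
\end{example}

\subsection{$\Gamma$-convergence of the concentration functional}

Let each $\mu^\e$ be a probability vector. Then $\Vres=\{\oo\}$ and $\sum_{\fc\in\fC_0}m_\fc=1$. We regard the moderate edges as edges on $\fC\cup\{\oo\}$, with loops allowed. For $\fd\in\fC_0$, let $h_\fd(y)$ be the probability that the chain with rates $q_r$, started at $y\in\fC$, first meets $\fC_0$ at $\fd$. Then $h_\fd$ is harmonic on $\fC_1$, and $\sum_\fd h_\fd=1$ by Lemma~\ref{lem:network}(iii). Define a network on $\fC_0$ by
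\[
 \hat q_{\fc\fd}:=\sum_{r_-=\fc}q_rh_\fd(r_+)\quad(\fc\in\fC_0\cup\{\oo\}),\qquad
 \kappa^\eff_{\fc\fd}:=\frac{\hat q_{\fc\fd}}{m_\fc},\qquad\mu^\eff_\fd:=\hat q_{\oo\fd}.
\]
These are the usual rates obtained by eliminating instantaneous states; compare \cite{Jia,LX}. Let $\F^\eff$ be the functional \eqref{eq:F} of this network, without loops.

\begin{corollary}\label{cor:eff}
On $L^1(0,T;\RR^{\fC_0})$ with the norm topology, the functionals
\[
 \sigma\mapsto\inf\{\F^\e(\rho,j):\rho_\fc=\sigma_\fc\text{ for all }\fc\in\fC_0\}
\]
are equicoercive and $\Gamma$-converge to $\sigma\mapsto\inf_J\F^\eff(\sigma,J)$. In particular, along any paths of vanishing cost, the cluster masses converge to the solution of \eqref{eq:ODE} with data $\kappa^\eff,\mu^\eff$.
\end{corollary}

\begin{proof}
The projection $P$ does not change massive densities. By Theorems~\ref{th:compact} and~\ref{th:main} and Lemma~\ref{lem:LCE}, the functionals are therefore equicoercive, with $\Gamma$-limit $\inf\{\F^0(z):m_\fc u_\fc=\sigma_\fc\text{ on }\fC_0\}$. We compare this infimum with the claimed one.

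\emph{Lower bound.} Let $z$ be admissible with $\F^0(z)<\infty$. On $(0,T]$ the fluxes entering $\fC_1$ are absolutely continuous, and by \eqref{eq:LCEc} so are those leaving it. Hence $\sigma\in W^{1,1}$. Given $\xi\in\RR^{\fC_0}$, put $\psi:=\sum_\fd e^{\xi_\fd}h_\fd$ and $\psi(\oo):=1$, and use \eqref{eq:young} with $\zeta_r=\log(\psi(r_+)/\psi(r_-))$. The contributions of $\fC_1$ vanish, by \eqref{eq:LCEc} and harmonicity. So at almost every time the Lebesgue density of the cost is at least
\[
 \xi\cdot\dot\sigma-\sum_{\fc,\fd}\kappa^\eff_{\fc\fd}\sigma_\fc\big(e^{\xi_\fd-\xi_\fc}-1\big).
\]
By finite-dimensional convex duality, the supremum over $\xi$ is the minimum of $\sum s(J_{\fc\fd}\mid\kappa^\eff_{\fc\fd}\sigma_\fc)$ subject to $\dot\sigma=-\Div J$. The minimiser is unique, hence measurable in time, and it is integrable by \eqref{eq:young}.

In the same way, the cost of the atoms at $0$ is at least $\xi\cdot\sigma(0)-\sum_\fd\mu^\eff_\fd(e^{\xi_\fd}-1)$, whose supremum is $\sum_\fd s(\sigma_\fd(0)\mid\mu^\eff_\fd)$. Thus $\F^0(z)\ge\F^\eff(\sigma,J)$.

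\emph{Upper bound.} Let $\F^\eff(\sigma,J)<\infty$, and fix a time and $\fc\in\fC_0$. Put $w_\fc:=\sigma_\fc/m_\fc$ and $w_\fd:=J_{\fc\fd}/\hat q_{\fc\fd}$ for $\fd\ne\fc$, with $0/0:=0$. Let $\psi:=\sum_\fd w_\fd h_\fd$. Let $v\ge0$ equal $1$ at $\fc$, vanish on the rest of $\fC_0\cup\{\oo\}$, and make $q\otimes v$ divergence free on $\fC_1$. Such a $v$ is given by the matrix $B^{-1}$ of Lemma~\ref{lem:linear}.

By harmonicity, the flux $q_rv(r_-)h_\fd(r_+)$ is divergence free on $\fC_1$, so it carries the amount $\hat q_{\fc\fd}$ from $\fc$ to $\fd$. The flux $j_r:=q_rv(r_-)\psi(r_+)$ therefore delivers $J_{\fc\fd}$ to each $\fd\neq\fc$. With the density $v\psi$, its cost is
\[
 \sum_{r:\,j_r>0}j_r\log\frac{\psi(r_+)}{\psi(r_-)}+\sum_\fd\hat q_{\fc\fd}(w_\fc-w_\fd)=\sum_{\fd\ne\fc}s\big(J_{\fc\fd}\mid\kappa^\eff_{\fc\fd}\sigma_\fc\big),
\]
since the logarithms cancel on $\fC_1$.

For the initial term, use the same construction with $\fc=\oo$, $\psi(\oo)=w_\oo=1$ and $J_{\oo\fd}=\sigma_\fd(0)$, and multiply by $\delta_0$. The sum of all these pieces is an admissible $z$, and subadditivity gives $\F^0(z)\le\F^\eff(\sigma,J)$.
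\end{proof}

\end{document}
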